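\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Dbm}{\mathfrak{Db}^{\mathrm{mod}}}
\newcommand{\Ly}{\mathrm{L}(y)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Holonomic distributions and elliptic regularity]{Asymptotic expansion of holonomic distributions by elliptic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Sabbah's expansion of a holonomic distribution of one complex variable from the formal normal form of its equation, Borel's lemma and elliptic regularity.

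\smallskip\noindent\textsc{R\'esum\'e.}
Nous d\'eduisons le d\'eveloppement, d\^u \`a Sabbah, d'une distribution holonome d'une variable complexe de la forme normale formelle de son \'equation, du lemme de Borel et de la r\'egularit\'e elliptique.
\end{abstract}

\keywords{Holonomic distribution, irregular singularity, Borel's lemma, elliptic regularity, Hermitian dual}

\maketitle

\section*{Introduction}

In this note, we give a short proof of the theorem of C.~Sabbah \cite{Sab06} which expands, near a singular point, any moderate distribution solving a linear holomorphic differential equation in one variable. For regular singularities the result is older (see \cite{BM87,Kas86}). The proof in \cite{Sab06}, taken up in \cite[Lecture~6]{Sab13}, has three stages. It first invokes the holonomicity of Kashiwara's Hermitian dual \cite{Kas86}, established in dimension one in \cite{Sab00} by a study of Stokes cocycles. It then obtains an expansion on the real blow-up of the origin from the sectorial Hukuhara--Turrittin theorem. Finally, it brings the coefficients down to the disc by means of Mellin transforms and Bernstein relations.

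We need none of these stages. Since the coefficients sought are only $C^\infty$, a change of basis which is not holomorphic will do. We lift the \emph{formal} normalizing matrix to a $C^\infty$ matrix by Borel's lemma, and multiply it by a single-valued moderate solution of the normal form. In the resulting basis the equation is elliptic, with $C^\infty$ coefficients at the origin, and the theorem follows. The duality theorem, which was the starting point of \cite{Sab06}, comes out as a by-product in \S\ref{sec:dual}.

The ingredients are not new. The formal normal form and Borel's lemma are both used in \cite{Sab06}. Comparing an irregular connection with its formal model in the $C^\infty$ category is an idea found in \cite[\S3]{Sab99}, where sectorial isomorphisms are patched together, and in \cite[\S4]{Boa01}, where Borel's lemma is used. Unitary twists of the type $e^{\varphi-\ov\varphi}$ are familiar from \cite{Sab99,BB04,Sab06}. What we have not seen elsewhere is their combination with elliptic regularity to prove the expansion.

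Throughout, we work with germs at the origin and shrink discs when necessary. An equation between moderate distributions is an equation on the punctured disc.

\section{Expansion of a moderate holonomic distribution}\label{sec:exp}

Let $X$ be a disc with coordinate $x$ and centre $0$. For a neighbourhood $U$ of $0$, put $U^*=U\smallsetminus\{0\}$. We consider a distribution $u$ on $U^*$ which is
\begin{enumerate}
\item \emph{moderate}, meaning that it extends to a distribution on $U$ (we write $u\in\Dbm(U)$),
\item \emph{holonomic}, meaning that $Pu=0$ on $U^*$ for some nonzero $P\in\mathcal O(U)\langle\partial_x\rangle$.
\end{enumerate}
For $q\geq1$, we write $\pi:Y\to X$ for the map of discs $y\mapsto x=y^q$, and we put $\Ly=\bigl|\log|y|^2\bigr|$.

\begin{theorem}[Sabbah \cite{Sab06}]\label{th:main}
To any germ $u$ satisfying \textup{(1)} and \textup{(2)} one can attach
\begin{itemize}
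\item a ramification $\pi:Y\to X$ of some degree $q$,
\item a finite subset $\Phi$ of $y^{-1}\CC[y^{-1}]$,
\item finite subsets $B_\varphi$ of $\CC$ and integers $\ell_\varphi\geq0$ $(\varphi\in\Phi)$,
\item functions $f_{\varphi,\beta,\ell}\in C^\infty(Y)$ $(\varphi\in\Phi$, $\beta\in B_\varphi$, $0\leq\ell\leq\ell_\varphi)$,
\end{itemize}
in such a way that, for a small disc $V\subset Y$ centred at $0$,
\[\tag{$*$}
\pi^*u=\sum_{\varphi\in\Phi}\sum_{\beta\in B_\varphi}\sum_{\ell=0}^{\ell_\varphi}
f_{\varphi,\beta,\ell}(y)\,e^{\varphi-\ov\varphi}\,|y|^{2\beta}\,\Ly^\ell
\]
in $\Dbm(V)$, and hence in $C^\infty(V^*)$.
\end{theorem}

We use the standard terminology on growth. A function $g\in C^\infty(V^*)$ is \emph{moderate} if each of its derivatives is $O(|y|^{-k})$ at $0$ for some $k$, and \emph{flat} if each of them is $O(|y|^k)$ for all $k$. By Leibniz's rule, the moderate functions form a ring in which the flat ones form an ideal. The flat functions are the restrictions of the $C^\infty$ functions on $V$ with zero Taylor series at $0$. The functions $|y|^{2\beta}$ and $\log|y|^2$ are moderate. So is $e^{\varphi-\ov\varphi}$ for $\varphi\in y^{-1}\CC[y^{-1}]$, since it has modulus one.

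Multiplication by a moderate function $g$ and pull-back by $\pi$ both preserve moderate distributions. Let us recall why. By the Hahn--Banach theorem, a distribution is moderate if and only if, on test functions $\psi$ supported in a small punctured disc, it is continuous for some $C^m$ norm. For such $\psi$, Taylor's formula gives $|\partial^\alpha\psi(y)|\leq c_k|y|^k\|\psi\|_{C^{|\alpha|+k}}$ for all $k$. So the transposed maps $\psi\mapsto g\psi$ and $\psi\mapsto\sum_{y^q=x}\psi(y)/|qy^{q-1}|^2$ are bounded from a suitable $C^{m'}$ norm to the $C^m$ norm.

The terms of $(*)$ will be read off from the formal classification of differential systems. This is a purely algebraic result, and it is the only fact about singular differential equations that we use.

\begin{theorem}[{Formal normal form; \cite{Tur55,Lev75}, \cite[Th.~3.1]{PS03}}]\label{th:formal}
Let $A$ be an $n\times n$ matrix over $\CC(\!(x)\!)$. There exist $q\geq1$ and $\wh G\in\mathrm{GL}_n(\CC(\!(y)\!))$ such that, with $A_\pi(y)=qy^{q-1}A(y^q)$,
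\begin{equation}\label{eq:formal}
\partial_y\wh G=A_\pi\wh G-\wh GA_0,\qquad
A_0=\bigoplus_{j=1}^r\Bigl(\varphi_j'(y)+\frac{\beta_j+N_j}{y}\Bigr).
\end{equation}
Here $\varphi_j\in y^{-1}\CC[y^{-1}]$ and $\beta_j\in\CC$ stand for scalar matrices, and $N_j$ is a constant nilpotent matrix of size $n_j$.
\end{theorem}

Replacing $\wh G$ by $y^k\wh G$ and each $\beta_j$ by $\beta_j-k$ preserves \eqref{eq:formal}. We may therefore assume that $\wh G$ has its entries in $\CC[\![y]\!]$.

Let now $n$ be the order of $P$. If $n=0$, the germ $u$ is zero, so we assume $n\geq1$. The column $\bu=(u,\partial_xu,\dots,\partial_x^{n-1}u)^t$ satisfies $\partial_x\bu=A\bu$, where $A$ is the meromorphic companion matrix of $P$. Apply Theorem \ref{th:formal} to $A$. The column $\bv=\pi^*\bu$ is moderate, its first entry is $\pi^*u$, and
\begin{equation}\label{eq:system}
\partial_y\bv=A_\pi\bv .
\end{equation}
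We shall obtain Theorem \ref{th:main} in the following more precise form, from which $(*)$ follows by grouping terms.

\begin{proposition}\label{prop:precise}
There exist $m\in\NN$ and functions $f_{j,\ell}\in C^\infty(Y)$ such that, in $\Dbm(V)$,
\[
\pi^*u=\sum_{j=1}^r\sum_{\ell=0}^{n_j-1}f_{j,\ell}(y)\,e^{\varphi_j-\ov{\varphi_j}}\,|y|^{2(\beta_j-m)}\,\Ly^\ell .
\]
\end{proposition}

We first treat a system without singularity.

\begin{lemma}\label{lem:elliptic}
Let $F$ be an $n\times n$ matrix of $C^\infty$ functions on the whole disc $V$.
\begin{enumerate}
\item[(i)] Any distribution solution of $\partial_yw=Fw$ on $V$ is $C^\infty$.
\item[(ii)] If $W\in\Dbm(V)^n$ satisfies $\partial_yW=FW$ on $V^*$, then $W=\ov y^{\,-m}w$ for some $m\in\NN$ and some $w\in C^\infty(V)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the usual elliptic regularity. On a disc $D\Subset V$, $w$ belongs to some Sobolev space $H^s_{\mathrm{loc}}(D)$. For $\chi\in C_c^\infty(D)$, both $\chi w$ and $\partial_y(\chi w)=(\partial_y\chi+\chi F)w$ are then in $H^s$. The symbol of $\partial_y$ has modulus $|\xi|/2$, so $\chi w\in H^{s+1}$. Hence $w\in H^{s+1}_{\mathrm{loc}}(D)$, and we conclude by induction and Sobolev's embedding.

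(ii) Extend $W$ to a distribution $\wt W$ on $V$. Then $(\partial_y-F)\wt W$ is supported at $0$. It is thus a finite combination of derivatives of the Dirac mass, and is killed by some power $\ov y^{\,m}$. Since multiplication by $\ov y$ commutes with $\partial_y-F$, (i) applies to $w=\ov y^{\,m}\wt W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:precise} and Theorem \ref{th:main}]
We take $V\subset\{|y|<1\}$, so that $\log|y|^2=-\Ly$. Consider the block-diagonal matrix
\[
E=\bigoplus_{j=1}^re^{\varphi_j-\ov{\varphi_j}}\,|y|^{2\beta_j}\exp\bigl(N_j\log|y|^2\bigr).
\]
It is single-valued on $V^*$, and $E$ and $E^{-1}$ are moderate. Since $\partial_y\ov{\varphi_j}=0$ and $\partial_y\log|y|^2=1/y$, we have $\partial_yE=A_0E$.

By Borel's lemma, every formal power series in $y,\ov y$ is the Taylor series at $0$ of a $C^\infty$ function (see \cite[Th.~1.2.6]{Hor}). Choose a $C^\infty$ matrix $G$ on $V$ with Taylor series $\wh G$. It has two properties.
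\begin{itemize}
\item \emph{$G$ is invertible on $V^*$, with moderate inverse.} Indeed $\det\wh G=cy^d+\cdots$ with $c\neq0$, so $|\det G|\geq\frac12|c||y|^d$ after shrinking $V$. Hence $1/\det G$ is moderate, and Cramer's rule applies.
\item \emph{The matrix $R=\partial_yG+GA_0-A_\pi G$ is flat.} Indeed, for $p$ large, $y^pR$ is $C^\infty$ on $V$, and its Taylor series vanishes by \eqref{eq:formal}.
\end{itemize}

Put $\Psi=GE$ and $W=\Psi^{-1}\bv$. As $\Psi^{-1}$ is moderate, $W$ belongs to $\Dbm(V)^n$. We have $\partial_y\Psi=A_\pi\Psi+RE$, so \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:smooth}
\partial_yW=FW,\qquad F=-\Psi^{-1}RE .
\end{equation}
The matrix $F$ is a product of a flat matrix and two moderate ones. It is therefore flat, and extends to a $C^\infty$ matrix on $V$. Lemma \ref{lem:elliptic}(ii) now gives $m\in\NN$ and $w\in C^\infty(V)^n$ such that
\[
\bv=\ov y^{\,-m}\,GEw=|y|^{-2m}\,y^m\,GEw .
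\]
Split the first row of $G$ into blocks $g_1,\dots,g_r$, and the column $w$ into blocks $w_1,\dots,w_r$, of sizes $n_1,\dots,n_r$. Since $N_j^{n_j}=0$, the first entry of the last equality is the required formula, with
\[
f_{j,\ell}=\frac{(-1)^\ell}{\ell!}\,y^m\,g_jN_j^\ell w_j\in C^\infty(V).
\]
Finally, we multiply the $f_{j,\ell}$ by a cut-off function equal to $1$ near $0$, which makes them $C^\infty$ on $Y$, and we shrink $V$.
\end{proof}

\section{Application to Hermitian duality}\label{sec:dual}

Let $K_X=\CC\{x\}[x^{-1}]$ and $\ov K_X=\CC\{\ov x\}[\ov x^{\,-1}]$, and define $\ov K_Y$ likewise. Let $M$ be a $K_X$-vector space of dimension $n$ with a connection, and choose a basis in which $\partial_xe_i=\sum_jA_{ij}e_j$. Evaluation on this basis identifies the moderate Hermitian dual $\mathrm{Hom}_{\mathcal D_{X,0}}(M,\Dbm_{X,0})$ with the space $S_X$ of germs of moderate distribution solutions of $\partial_x\bu=A\bu$. This is a $\ov K_X$-vector space, stable under $\partial_{\ov x}$. The change of basis of \S\ref{sec:exp} also gives the theorem on which \cite{Sab06} relies.

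\begin{corollary}[{Sabbah \cite[Prop.~II.3.2.5]{Sab00}}]\label{cor:dual}
The space $S_X$ has dimension $n$ over $\ov K_X$.
\end{corollary}

\begin{proof}
Define $\pi$, $\Psi$ and $F$ from $A$ as in \S\ref{sec:exp}, and let $S_Y$ be the space of germs of moderate solutions of \eqref{eq:system}. Multiplication by $\Psi^{-1}$ maps $S_Y$ bijectively onto the space of germs of moderate solutions of \eqref{eq:smooth}.

The system \eqref{eq:smooth} has an invertible $C^\infty$ matrix solution $H$ near $0$. This is the one-variable case of the Koszul--Malgrange theorem \cite{KM58}, and we recall the standard argument. On the disc $D=\{|y|<\varepsilon\}$, with Lebesgue measure $\lambda$, let
\[
Tg(y)=\frac1\pi\int_D\frac{g(z)}{\ov y-\ov z}\,d\lambda(z).
\]
Then $\partial_yTg=g$ on $D$ and $\|Tg\|_\infty\leq4\varepsilon\|g\|_\infty$. If $4\varepsilon\|F\|_\infty<1/2$, the map $H\mapsto I+T(FH)$ is a contraction on bounded matrix functions, and its fixed point satisfies $\|H-I\|_\infty<1$ and $\partial_yH=FH$. By Lemma \ref{lem:elliptic}(i), $H$ is $C^\infty$, and it is invertible everywhere on $D$.

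The substitution $W=HZ$ turns \eqref{eq:smooth} into $\partial_yZ=0$. By Lemma \ref{lem:elliptic}(ii) with $F=0$, the moderate solutions of this equation are the elements of $\ov K_Y^{\,n}$. Thus $S_Y=\Psi H\,\ov K_Y^{\,n}$, which has dimension $qn$ over $\ov K_X$.

The $q$-th roots of unity act on $S_Y$ through $y\mapsto\zeta y$. An invariant element $\bv$ is the pull-back of a solution $\bu$ on the punctured $x$-disc. This $\bu$ is moderate: if $\wt\bv$ extends $\bv$, then $\psi\mapsto\frac1q\langle\wt\bv,|qy^{q-1}|^2\,\psi\circ\pi\rangle$ extends $\bu$. The invariant part of $S_Y$ is therefore $\pi^*S_X$, and the decomposition into eigenspaces reads
\[
S_Y=\bigoplus_{k=0}^{q-1}\ov y^{\,k}\,\pi^*S_X .
\]
Comparing dimensions over $\ov K_X$ gives the result.
\end{proof}

\begin{remark}
If $Pu=0$ with $P$ of order $n$, the vectors $\bu,\partial_{\ov x}\bu,\dots,\partial_{\ov x}^n\bu$ of $S_X$ are linearly dependent over $\ov K_X$. So $u$ also satisfies a nonzero antiholomorphic equation of order at most $n$. In \cite{Sab06} such an equation is an input to the proof of $(*)$, whereas the proof of \S\ref{sec:exp} makes no use of it.
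\end{remark}

\end{document}
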